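\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\hat}{\widehat}
\renewcommand{\epsilon}{\varepsilon}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\begin{document}

\title[A short proof of the pivotal limit theorem]{A short proof of the pivotal limit theorem for multiple isotonic regression}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{limit distribution theory, confidence interval, multiple isotonic regression, Gaussian white noise}
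\subjclass[2020]{60F17, 62E20}

\begin{abstract}
Deng, Han and Zhang \cite{DHZ} showed that the error of the block average estimator in multiple isotonic regression, multiplied by the square root of the number of design points in the fitted block, has a limit law that does not involve the partial derivatives of the regression function. Their proof builds on the two-sided localization of the fitted block due to Han and Zhang \cite{HZ}, and on a uniqueness lemma proved by Hahn--Banach separation.

We give a proof that needs neither. One application of the functional central limit theorem controls the noise in blocks of all lengths. A pathwise comparison then gives convergence of the estimators together with their optimizing vertices. Degenerate blocks are excluded in the Gaussian limit alone, by a zero-one law, and uniqueness follows by varying the noise in one box. The proof covers all smoothness levels and intrinsic dimensions, in lattice and random designs, with errors of finite variance. It also reproves the limit theorem of \cite{HZ} for these designs.
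\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

Pointwise distribution theory for monotone estimators has become routine in one dimension, but remains laborious in several. The work most relevant here falls into two groups:
\begin{itemize}
\item (\emph{Univariate models}) Cube-root limits go back to \cite{PR,Bru}. The switching relation of \cite{Gro} reduces them to an argmax problem, and \cite{BW} obtains pivots from likelihood ratios. Recently, \cite{Ren} used a switching lemma to avoid small deviation estimates in additive monotone models on a lattice, where each component is a univariate problem.
\item (\emph{Multiple isotonic regression}) The block estimators come from \cite{FLN,DZ}. Their limit distributions were found in \cite{HZ}, and the pivot studied here was found in \cite{DHZ}. Both results rest on bounding every side of the fitted block from above and from below at finite sample size.
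\end{itemize}

The model is
\begin{align*}
Y_i=f_0(X_i)+\xi_i,\qquad X_i\in[0,1]^d,
\end{align*}
with $f_0:[0,1]^d\to\R$ nondecreasing in each coordinate. Fix $x_0\in(0,1)^d$, and let $\bar Y|_{[u,v]}$ be the mean of the $Y_i$ with $u\le X_i\le v$. The block max-min and min-max estimators are
\begin{align}\label{def:estimators}
\hat f_n^-(x_0)\equiv\max_{u\le x_0}\min_{v\ge x_0}\bar Y|_{[u,v]},\qquad
\hat f_n^+(x_0)\equiv\min_{v\ge x_0}\max_{u\le x_0}\bar Y|_{[u,v]},
\end{align}
where $u,v\in[0,1]^d$ and the inner optimization runs over blocks that contain a design point. Let $\hat u$ be any measurable choice of outer maximizer in the first formula, and $\hat v$ any measurable choice of outer minimizer in the second. Put $\hat f_n\equiv(\hat f_n^-+\hat f_n^+)/2$, and let $n_{\hat u,\hat v}$ count the design points in $[\hat u,\hat v]$. The main theorem of \cite{DHZ} is
\begin{align}\label{eqn:pivot_intro}
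\sqrt{n_{\hat u,\hat v}}\,\big(\hat f_n(x_0)-f_0(x_0)\big)\rightsquigarrow\sigma\cdot\mathbb{L}_{\bm\alpha}.
\end{align}
Here $\sigma^2$ is the error variance and $\bm\alpha$ lists the orders of the first non-vanishing partial derivatives of $f_0$ at $x_0$. The values of these derivatives do not enter the law of $\mathbb L_{\bm\alpha}$.

We prove (\ref{eqn:pivot_intro}) without using any result of \cite{HZ} or \cite{DHZ}. The proof rests on three observations.
\begin{enumerate}
\item The functions $\bm 1_{[-a,b]}/\prod_k(1+a_k+b_k)$, $a,b\ge0$, form a VC-subgraph class whose envelope $\prod_k(1+|y_k|)^{-1}$ is square integrable on all of $\R^d$. A textbook central limit theorem therefore applies to arbitrarily long blocks, with no truncation or peeling.
\item A max-min is bounded from below by fixing the outer vertex, and from above by fixing the inner one. So it suffices to have convergence when \emph{one vertex is held fixed} in the open orthant. Such blocks are never thin, and no small deviation estimate is needed for the data.
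\item In the Gaussian limit, raising the noise in a box beyond a coordinate hyperplane helps every outer vertex beyond that hyperplane and affects no other. Optimal vertices can therefore lie on both sides for at most one value of this noise.
\end{enumerate}

Section \ref{section:main} states the theorem and compares the argument with the earlier ones. Appendix \ref{section:proofs} contains the proofs.

\subsection{Notation}

Products, quotients, minima and inequalities of vectors are taken coordinatewise, and $e_k$ is the $k$th unit vector. We set $1/\infty\equiv0$; empty sums are $0$ and empty products are $1$. For a measure $m$ on $\R^d$ and vectors $a,b\ge0$, we abbreviate $m([-a,b])$ to $m(a,b)$. The arrow $\rightsquigarrow$ denotes weak convergence as in \cite{vdVW}. Results of \cite{HZ,DHZ} are numbered as in the arXiv versions.

\section{Pivotal limit: Isotonic regression}\label{section:main}

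\subsection{The setting of \cite{HZ,DHZ}: a review}

Let $0\le s\le d$, let $\alpha_1,\dots,\alpha_s$ be positive integers, and let $\alpha_k=\infty$ for $k>s$. The \emph{weight} of a multi-index $\bm j\in\mathbb Z_{\ge0}^s$ is $|\bm j|_{\bm\alpha}\equiv\sum_{k\le s}j_k/\alpha_k$. For $\omega>0$ write $\omega^{1/\bm\alpha}\equiv(\omega^{1/\alpha_k})_{k=1}^d$.

\begin{assumption}\label{assump:smooth}
The function $f_0$ is nondecreasing in each coordinate. For $k\le s$ we have $\partial_k^{j}f_0(x_0)=0$ when $1\le j<\alpha_k$, and $\partial_k^{\alpha_k}f_0(x_0)\ne0$. As $\omega\downarrow0$,
\begin{align}\label{eqn:taylor}
f_0(x_0+\omega^{1/\bm\alpha}y)=\sum_{|\bm j|_{\bm\alpha}\le1}\omega^{|\bm j|_{\bm\alpha}}\,\frac{\partial^{\bm j}f_0(x_0)}{\bm j!}\,y^{\bm j}+o(\omega),
\end{align}
uniformly over $y$ in any bounded set, subject to $x_0+\omega^{1/\bm\alpha}y\in[0,1]^d$.
\end{assumption}

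\begin{assumption}\label{assump:design}
The $\xi_i$ are i.i.d.\ with mean zero and variance $\sigma^2\in(0,\infty)$, and are independent of the design, which is of one of two types.
\begin{itemize}
\item (\emph{Random design}) $X_1,\dots,X_n$ are i.i.d.\ uniform on $[0,1]^d$. We put $\kappa\equiv1$ and $n_\ast\equiv n$.
\item (\emph{Lattice design}) The design contains $x_0$ and is a product of $d$ grids in $[0,1]$. The $k$th grid has $n_k=\lfloor n^{\beta_k}\rfloor$ points with spacing $1/n_k$, where $\beta_k>0$ and $\sum_k\beta_k=1$. The coordinates are labelled so that $\alpha_k\beta_k$ is nondecreasing in $k$, and
\begin{align*}
\gamma_\ell\equiv\frac{\sum_{k=\ell}^d\beta_k}{2+\sum_{k=\ell}^d\alpha_k^{-1}},\qquad 1\le\ell\le d,
\end{align*}
has a unique maximizer $\kappa$. We put $n_\ast\equiv\prod_{k\ge\kappa}n_k$.
\end{itemize}
\end{assumption}

The index $\kappa$ is the $\kappa_\ast$ of \cite{DHZ}, and $n_\ast$ agrees with theirs up to a factor $1+o(1)$. We call the coordinates $k<\kappa$ \emph{frozen}, because the fitted block will be one lattice layer thick in these directions. On a first reading one may take $\kappa=1$.

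For $k\le s$ let $c_k\equiv\partial_k^{\alpha_k}f_0(x_0)/(\alpha_k+1)!$, which is positive by Lemma \ref{lem:polynomial} below; for $k>s$ let $c_k\equiv1$. Define the rate $\omega_n$ and the bandwidth vector $h_n$ by balancing bias and variance exactly:
\begin{align}\label{def:bandwidth}
h_{n,k}=(\omega_n/c_k)^{1/\alpha_k}\quad(1\le k\le d),\qquad \omega_n^2\,n_\ast\prod_{k\ge\kappa}h_{n,k}=\sigma^2.
\end{align}
That is, $\omega_n=\big(\sigma^2n_\ast^{-1}\prod_{k=\kappa}^sc_k^{1/\alpha_k}\big)^{1/(2+\sum_{k=\kappa}^s\alpha_k^{-1})}$. In particular, $\omega_n$ includes the nuisance constant $K(f_0,x_0)$ of \cite{HZ,DHZ}.

The next lemma is essentially \cite[Lemma 1]{HZ}; a proof is included in the Appendix.

\begin{lemma}\label{lem:polynomial}
For $k\le s$, $\alpha_k$ is odd and $c_k>0$. There is a polynomial $P$ in $y_1,\dots,y_s$, nondecreasing in each variable, such that
\begin{align*}
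\omega_n^{-1}\big(f_0(x_0+h_ny)-f_0(x_0)\big)\to P(y)
\end{align*}
uniformly over bounded sets of $y$ with $x_0+h_ny\in[0,1]^d$. It is the sum of $\sum_{k\le s}(\alpha_k+1)y_k^{\alpha_k}$ and one mixed monomial for each non-zero mixed derivative of weight one. For every $y$ and every $k\le s$, $P(y+te_k)\to\pm\infty$ as $t\to\pm\infty$.
\end{lemma}

\subsection{Pivotal limit distribution theory}

Let $\nu$ be the product of counting measure on $\mathbb Z$ in the frozen coordinates and Lebesgue measure in the others. Let $\W$ be Gaussian white noise with intensity $\nu$, and let $\G(a,b)\equiv\W([-a,b])$, taken continuous in the non-frozen coordinates. Put
\begin{align*}
\sG_1&\equiv\{a\in\R^d: a_k=0\ (k<\kappa),\ a_k>0\ (k\ge\kappa),\ a_k\le(x_0)_k\ (k>s)\},\\
\sG_2&\equiv\{b\in\R^d: b_k=0\ (k<\kappa),\ b_k>0\ (k\ge\kappa),\ b_k\le1-(x_0)_k\ (k>s)\}.
\end{align*}
For $a,b$ in the closures $\overline\sG_1,\overline\sG_2$ we have $\nu(a,b)=\prod_{k\ge\kappa}(a_k+b_k)$. Where this is positive, let
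\begin{align*}
\V(a,b)\equiv\frac{1}{\nu(a,b)}\Big(\G(a,b)+\int_{[-a,b]}P\dd\nu\Big),
\end{align*}
and define
\begin{align*}
\D^-\equiv\sup_{a\in\sG_1}\inf_{b\in\sG_2}\V(a,b),\qquad \D^+\equiv\inf_{b\in\sG_2}\sup_{a\in\sG_1}\V(a,b).
\end{align*}

\begin{theorem}\label{thm:main}
Suppose Assumptions \ref{assump:smooth} and \ref{assump:design} hold.
\begin{enumerate}
\item Almost surely, $\D^-$ and $\D^+$ are finite, the supremum defining $\D^-$ is attained at exactly one $g_1^\ast\in\sG_1$, and the infimum defining $\D^+$ is attained at exactly one $g_2^\ast\in\sG_2$.
\item Let $\mathbb S\equiv\big(\prod_{k=\kappa}^d(g_1^\ast+g_2^\ast)_k\big)^{1/2}$. For every choice of $(\hat u,\hat v)$,
\begin{align}\label{eqn:joint}
\bigg(\frac{\hat f_n^-(x_0)-f_0(x_0)}{\omega_n},\ \frac{\hat f_n^+(x_0)-f_0(x_0)}{\omega_n},\ \frac{\omega_n\sqrt{n_{\hat u,\hat v}}}{\sigma}\bigg)\rightsquigarrow(\D^-,\D^+,\mathbb S),
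\end{align}
and hence
\begin{align}\label{eqn:pivot}
\sqrt{n_{\hat u,\hat v}}\,\big(\hat f_n(x_0)-f_0(x_0)\big)\rightsquigarrow\sigma\cdot\mathbb L,\qquad\mathbb L\equiv\mathbb S\cdot\frac{\D^-+\D^+}{2}.
\end{align}
\item If $P$ has no mixed monomial in the variables $y_\kappa,\dots,y_s$ alone, then
\begin{align}\label{eqn:explicit}
\V(a,b)=\V_{\bm\alpha}(a,b)\equiv\frac{\G(a,b)}{\prod_{k=\kappa}^d(a_k+b_k)}+\sum_{k=\kappa}^s\frac{b_k^{\alpha_k+1}-a_k^{\alpha_k+1}}{a_k+b_k}.
\end{align}
The law of $\mathbb L\equiv\mathbb L_{\bm\alpha}$ then does not depend on the values of the derivatives of $f_0$.
\end{enumerate}
\end{theorem}

Theorem 1 of \cite{DHZ} is the case in which the limit has the explicit form (\ref{eqn:explicit}). Its two sufficient conditions are covered by part (3): the mixed derivatives of weight one all vanish, or $\alpha_1,\dots,\alpha_s$ are pairwise coprime, in which case no mixed index has weight one. The first two components of (\ref{eqn:joint}) give the limit theorem of \cite{HZ} in the form quoted as Theorem 0 of \cite{DHZ}.

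\begin{remark}
The statement differs from the one printed in the arXiv version of \cite{DHZ} in two details. First, the frozen coordinates of $g_1^\ast,g_2^\ast$ do not enter $\V_{\bm\alpha}$, so we fix them at $0$ to make uniqueness meaningful.

Second, the product defining $\mathbb S$ is printed there with upper limit $s$, where $d$ is needed. The two agree when $s=d$, the case for which their proof is written. To see that the change is necessary, take $d=1$ and $f_0$ constant. The printed formula gives $\mathbb S=1$. But $n_{\hat u,\hat v}/n$ converges in law to the length of a linear piece of the convex minorant of Brownian motion on $[0,1]$, which is almost surely less than one.
\end{remark}

\subsection{Confidence interval}

Let $\hat\sigma\to_p\sigma$, and let $c>0$ be a continuity point of the distribution function of $|\mathbb L|$. By (\ref{eqn:joint}) and Slutsky's lemma, the interval with endpoints $\hat f_n(x_0)\pm c\,\hat\sigma/\sqrt{n_{\hat u,\hat v}}$ covers $f_0(x_0)$ with probability tending to $\Prob(|\mathbb L|\le c)$. Its length divided by $\omega_n$ converges weakly to $2c/\mathbb S$. These are the coverage and oracle length properties established in \cite{DHZ}.

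\subsection{Comparison with the approach of \cite{HZ,DHZ}}

The proof in \cite{DHZ}, which is written out for $\bm\alpha=(1,\dots,1)$ and $\kappa=1$, has four steps. We indicate what replaces each of them and what is borrowed.
\begin{itemize}
\item (\emph{Localization}) The rate of convergence and the large and small deviation bounds of \cite{HZ} are used there to place the rescaled vertices in $[c^{-1},c]^d$ with high probability. This step carries most of the difficulty, and we do not take it. We do use the two mechanisms behind it, both due to \cite{HZ}: a long side creates a large bias, and a thin side lets the inner optimization exploit the noise. The first becomes the deterministic inequality (\ref{ineq:bias}). The second becomes Lemma \ref{lem:boundary}, a qualitative statement about white noise.
\item (\emph{Uniqueness}) Conditioning on all but one Gaussian direction is the method of \cite[Lemma 1]{DHZ} and, for ordinary maxima, of \cite[Lemma 2.6]{KP}. In \cite{DHZ} the direction is obtained by separating two convex hulls under a non-degeneracy condition. In Lemma \ref{lem:unique} it is the indicator of a box.
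\item (\emph{Joint convergence}) The upper and lower bounds on joint distribution functions are replaced by a pathwise argument, which also produces the limiting optimizer. This argument is an instance of what variational analysis calls lopsided convergence \cite{AW,RW}.
\item (\emph{Pivotality}) No rescaling of the limit is needed, because the data are measured from the start in units of the bandwidth (\ref{def:bandwidth}). This is, up to constants, the oracle bandwidth that \cite{DHZ} use to explain their theorem heuristically.
\end{itemize}

\appendix

\section{Proofs in Section \ref{section:main}}\label{section:proofs}

Replacing $Y_i$ by $(Y_i-f_0(x_0))/\sigma$, we assume throughout that $f_0(x_0)=0$ and $\sigma=1$. The reflection $(X_i,Y_i)\mapsto((1,\dots,1)-X_i,-Y_i)$ preserves the assumptions and exchanges the two estimators in (\ref{def:estimators}). Each statement below therefore has a \emph{mirror image}, with $a$ and $b$ exchanged and signs reversed.

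\subsection{Proof of Lemma \ref{lem:polynomial}}

\begin{proof}[Proof of Lemma \ref{lem:polynomial}]
If $s=0$, then (\ref{eqn:taylor}) gives $f_0\equiv0$ and we take $P=0$. Otherwise let $\tau\in(0,1]$ be the least weight of a non-zero term in (\ref{eqn:taylor}), and let $Q\not\equiv0$ be the coefficient of $\omega^\tau$. Then $\omega^{-\tau}f_0(x_0+\omega^{1/\bm\alpha}y)\to Q(y)$ uniformly on bounded sets, so $Q$ is nondecreasing on $\R^s$.

Suppose $\tau<1$. Then $Q$ vanishes on the coordinate axes. Let $Q_k$ be its restriction to the span of $e_1,\dots,e_k$, so that $Q_1\equiv0$. If $Q_{k-1}\equiv0$, then for $y_1,\dots,y_{k-1}<0<y_k$,
\begin{align*}
0=Q_k(y_1,\dots,y_{k-1},0)\le Q_k(y_1,\dots,y_k)\le Q_k(0,\dots,0,y_k)=0.
\end{align*}
So the polynomial $Q_k$ vanishes on an open set, and hence everywhere. By induction $Q\equiv0$, a contradiction.

Thus $\tau=1$. On the $k$th axis $Q$ equals $(\alpha_k+1)c_ky_k^{\alpha_k}$, which is non-zero and nondecreasing, so $\alpha_k$ is odd and $c_k>0$. Take $P(y)\equiv Q\big((c_k^{-1/\alpha_k}y_k)_{k\le s}\big)$. The last claim holds because every other monomial of weight one has degree less than $\alpha_k$ in $y_k$.
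\end{proof}

\subsection{Rescaled block averages}

In the lattice design, set $\gamma_{d+1}\equiv0$. The inequality $\gamma_{\kappa+1}<\gamma_\kappa$ rearranges to $\gamma_\kappa<\alpha_\kappa\beta_\kappa$. If $\kappa>1$, then $\gamma_{\kappa-1}<\gamma_\kappa$ rearranges to $\alpha_{\kappa-1}\beta_{\kappa-1}<\gamma_\kappa$; in particular frozen coordinates satisfy $k\le s$. Since $\omega_n\asymp n^{-\gamma_\kappa}$,
\begin{align}\label{eqn:dichotomy}
n_kh_{n,k}\to0\quad(k<\kappa),\qquad n_kh_{n,k}\to\infty\quad(k\ge\kappa).
\end{align}

In either design, let $r_{n,k}\equiv1/n_k$ for $k<\kappa$ and $r_{n,k}\equiv h_{n,k}$ for $k\ge\kappa$. Put
\begin{align*}
y_i\equiv\frac{X_i-x_0}{r_n},\qquad\mu_n\equiv\omega_n^2\sum_i\delta_{y_i},\qquad\nu_n\equiv\E\mu_n.
\end{align*}
By (\ref{def:bandwidth}), $\nu_n$ is a product measure on the rescaled cube $([0,1]^d-x_0)/r_n$. In the random design it is Lebesgue measure. In the lattice design its $k$th factor gives each grid point a mass equal to the rescaled spacing $(n_kr_{n,k})^{-1}$. This spacing is $1$ for frozen $k$ and tends to $0$ otherwise.

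Write the vertices in (\ref{def:estimators}) as $u=x_0-r_na$ and $v=x_0+r_nb$. Moving a frozen coordinate of a vertex towards $x_0$ until it meets the grid does not change the design points in any block. We therefore require frozen coordinates to lie on the grid, also for $\hat u$ and $\hat v$. Let $A_n$ and $B_n$ be the resulting ranges of $a$ and $b$. Every point of $\overline\sG_1\times\overline\sG_2$ lies in $A_n\times B_n$ for large $n$, and $A_n\times B_n$ is contained in
\begin{align*}
T\equiv\big\{(a,b)\in\R_{\ge0}^{2d}:\ &a_k,b_k\in\mathbb Z\ (k<\kappa),\\
&a_k\le(x_0)_k,\ b_k\le1-(x_0)_k\ (k>s)\big\}.
\end{align*}
Let
\begin{align*}
\rho(a,b)\equiv\prod_{k=1}^d(1+a_k+b_k),\qquad F(y)\equiv\prod_{k=1}^d(1+|y_k|)^{-1}.
\end{align*}
The following hold for large $n$, as one checks one factor at a time:
\begin{itemize}
\item[(N1)] $\nu_n\le\rho$ on $T$, and $\nu_n\to\nu$ uniformly on bounded subsets of $T$;
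\item[(N2)] $\int F^2\dd\nu_n\le\big(1+2\int_0^\infty(1+t)^{-2}\dd t\big)^d=3^d$;
\item[(N3)] for each $b\in\sG_2$ there are $\epsilon_b>0$ and $N_b$ such that $\nu_n(a,b)\ge\epsilon_b\,\rho(a,b)$ for all $a\in A_n$ and $n\ge N_b$.
\end{itemize}

Define the noise and the bias of a block by
\begin{align*}
W_n(a,b)&\equiv\omega_n\sum_i\big\{Y_i\bm1_{[-a,b]}(y_i)-\E\,Y_i\bm1_{[-a,b]}(y_i)\big\},\\
\bar f_n(a,b)&\equiv\frac{1}{\nu_n(a,b)}\int_{[-a,b]}\omega_n^{-1}f_0(x_0+r_ny)\dd\nu_n(y).
\end{align*}
Whenever $\mu_n(a,b)>0$, the rescaled block average is
\begin{align}\label{eqn:decomposition}
U_n(a,b)\equiv\omega_n^{-1}\bar Y|_{[x_0-r_na,\,x_0+r_nb]}=\frac{\nu_n(a,b)}{\mu_n(a,b)}\bigg(\frac{W_n(a,b)}{\nu_n(a,b)}+\bar f_n(a,b)\bigg).
\end{align}

We use two standard results. The first is a special case of the functional central limit theorem \cite[Theorem 10.6]{Pol}, whose manageability hypothesis follows from the VC property.

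\begin{fact}\label{fact:clt}
Let $\{\phi_t:t\in T\}$ be a pointwise measurable VC-subgraph class on $\R^d$ with envelope $F$. For each $n$, let $(y_i,\eta_i)$ be finitely many independent random elements of $\R^d\times\R$, with laws that may depend on $n$ and $i$. Put $Z_i(t)\equiv\eta_i\phi_t(y_i)$ and $F_i\equiv|\eta_i|F(y_i)$. Suppose that
\begin{itemize}
\item[(i)] $\sum_i\E F_i^2=O(1)$, and $\sum_i\E F_i^2\bm1_{F_i>\epsilon}\to0$ for every $\epsilon>0$;
\item[(ii)] $\sum_i\E Z_i(t)Z_i(t')\to H(t,t')$ and $\sum_i(\E Z_i(t))^2\to0$, uniformly in $t,t'$.
\end{itemize}
Then $\sum_i(Z_i-\E Z_i)$ converges weakly in $\ell^\infty(T)$ to a tight centered Gaussian process with covariance $H$, whose paths are continuous in its $L_2$ pseudometric.
\end{fact}

The second is the almost sure representation theorem \cite[Theorem 1.10.4 and Addendum 1.10.5]{vdVW}.

\begin{fact}\label{fact:representation}
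Let $Z_n$ be maps from probability spaces $\Omega_n$ to a metric space, converging weakly to a tight limit $Z$. Then some probability space carries a copy of $Z$ and measure-preserving maps $\varphi_n$ into $\Omega_n$ such that $Z_n\circ\varphi_n\to Z$ almost surely.
\end{fact}

\begin{lemma}\label{lem:clt}
In $\ell^\infty(T)$, $W_n/\rho\rightsquigarrow\G/\rho$ and $(\mu_n-\nu_n)/\rho\rightsquigarrow0$. The first limit is tight and has continuous paths.
\end{lemma}

\begin{proof}
For $t=(a,b)$ let $\phi_t\equiv\bm1_{[-a,b]}/\rho(t)$. Its subgraph is the union of a fixed half-space and a box in $\R^{d+1}$, so the class is VC. It is pointwise measurable, by approximating boxes from outside. It has envelope $F$, since $|y_k|\le a_k+b_k$ on $[-a,b]$.

Take $\eta_i=\omega_nY_i$. Being monotone on the cube, $f_0$ is bounded, so $M\equiv|\xi_1|+\|f_0\|_\infty$ is square integrable. By (N2) and $F\le1$, for every $\epsilon\ge0$,
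\begin{align*}
\sum_i\E F_i^2\bm1_{F_i>\epsilon}\le3^d\,\E M^2\bm1_{\omega_nM>\epsilon}.
\end{align*}
This gives (i). For (ii), we have
\begin{align*}
\sum_i\E Z_i(t)Z_i(t')&=\int\phi_t\phi_{t'}\,\big(1+f_0^2(x_0+r_ny)\big)\dd\nu_n(y),\\
\sum_i(\E Z_i(t))^2&\le\int\phi_t^2\,f_0^2(x_0+r_ny)\dd\nu_n(y).
\end{align*}
Let $H(t,t')\equiv\int\phi_t\phi_{t'}\dd\nu$, the covariance of $\G/\rho$. By (N1), both $\int\phi_t\phi_{t'}\dd\nu_n$ and $H(t,t')$ are at most $1/\max\{\rho(t),\rho(t')\}$. It therefore suffices to check (ii) for $t,t'$ in a bounded set. There $f_0(x_0+r_ny)\to0$ uniformly by (\ref{eqn:taylor}), because $r_{n,k}\to0$ for $k\le s$, and (ii) follows from (N1). Since $H$ is continuous, so are the limiting paths.

For the second limit take $\eta_i=\omega_n^2$. Every sum in (i) and (ii) is then at most $3^d\omega_n^2$, so Fact \ref{fact:clt} applies with $H=0$.
\end{proof}

Apply Fact \ref{fact:representation} to the pair of processes in Lemma \ref{lem:clt}, and compose the data and $(\hat u,\hat v)$ with $\varphi_n$. Their law for each $n$ is unchanged, and we may now assume that almost surely
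\begin{align}\label{eqn:as}
\sup_T\frac{|W_n-\G|+|\mu_n-\nu_n|}{\rho}\to0,\qquad\sup_T\frac{|\G|}{\rho}<\infty,\qquad\G\text{ is continuous on }T.
\end{align}
The next lemma is deterministic.

\begin{lemma}\label{lem:one_vertex}
On the event (\ref{eqn:as}) the following hold.
\begin{enumerate}
\item For each $b\in\sG_2$ and all large $n$, $\mu_n(a,b)>0$ for every $a\in A_n$.
\item Any sequence $a_n\in A_n$, defined for infinitely many $n$, has a subsequence along which one of two alternatives holds:
\begin{itemize}
\item[(a)] $a_n\to a\in\overline\sG_1$, and $U_n(a_n,b)\to\V(a,b)$ for every $b\in\sG_2$;
\item[(b)] $U_n(a_n,b)\to-\infty$ for every $b\in\sG_2$.
\end{itemize}
\item For each $b\in\sG_2$, $\V(\cdot,b)$ is continuous on $\overline\sG_1$, and $\V(a,b)\to-\infty$ as $\|a\|\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $b\in\sG_2$. By (N3) and (\ref{eqn:as}), uniformly in $a\in A_n$,
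\begin{align}\label{eqn:noise_bounded}
\mu_n(a,b)/\nu_n(a,b)\to1,\qquad W_n(a,b)/\nu_n(a,b)=O(1).
\end{align}
This proves (1).

For (2), recall that frozen coordinates are integers and that the coordinates $k>s$ are bounded. So along some subsequence either $a_n\to a\in\overline\sG_1$, or $a_{n,k}\ge1$ for a fixed $k<\kappa$, or $a_{n,k}\to\infty$ for a fixed $k$ with $\kappa\le k\le s$.

In the first case, $r_ny=h_ny$ on $[-a_n,b]$ for large $n$. By Lemma \ref{lem:polynomial}, and convergence of Riemann sums in the lattice design, $\bar f_n(a_n,b)$ tends to the $\nu$-average of $P$ over $[-a,b]$. Also $W_n(a_n,b)\to\G(a,b)$ and $\nu_n(a_n,b)\to\nu(a,b)>0$. So (\ref{eqn:decomposition}) gives (a).

In the other two cases fix $L>0$. For large $n$, at least half of the $\nu_n$-mass of $[-a_n,b]$ lies in $\{y:r_{n,k}y_k\le-Lh_{n,k}\}$. Indeed, for $k\ge\kappa$ this set is $\{y_k\le-L\}$ and $a_{n,k}\to\infty$. For $k<\kappa$ it contains $\{y_k\le-1\}$ by (\ref{eqn:dichotomy}), while $b_k=0$. Let $b'$ be $b$ with its $k$th coordinate replaced by $-L$. Then $r_ny\le h_nb'$ on this part of the block, and $r_ny\le h_nb$ on the whole block. By monotonicity of $f_0$ and Lemma \ref{lem:polynomial},
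\begin{align}\label{ineq:bias}
\limsup_n\bar f_n(a_n,b)\le\tfrac12P(b)+\tfrac12P(b').
\end{align}
The right side tends to $-\infty$ as $L\to\infty$. Now (\ref{eqn:decomposition}) and (\ref{eqn:noise_bounded}) give (b).

In (3), continuity is clear, and $\G(a,b)/\nu(a,b)$ is bounded in $a$ by (\ref{eqn:as}). If $a_k\to\infty$ for some $k$, the argument for (\ref{ineq:bias}) applies equally to the $\nu$-average of $P$ over $[-a,b]$.
\end{proof}

\subsection{The Gaussian max-min problem}

For $a\in\overline\sG_1$ let
\begin{align*}
\Phi(a)\equiv\inf_{b\in\sG_2}\V(a,b)\in[-\infty,\infty).
\end{align*}
By the mirror image of Lemma \ref{lem:one_vertex}(3), almost surely
\begin{align}\label{eqn:attained}
\Phi(a)=\min_{b\in\overline\sG_2}\V(a,b)>-\infty\qquad\text{for all }a\in\sG_1.
\end{align}
If $\mathcal K$ is compact and $(b^{(j)})$ is dense in $\sG_2$, then $\max_{\mathcal K}\Phi=\inf_m\max_{\mathcal K}\min_{j\le m}\V(\cdot,b^{(j)})$. This makes the events below that concern maximizers of $\Phi$ measurable.

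\begin{lemma}\label{lem:boundary}
Almost surely, $\Phi=-\infty$ on $\overline\sG_1\setminus\sG_1$.
\end{lemma}

\begin{proof}
It suffices to treat $\mathcal K\equiv\{a\in\overline\sG_1:a_k=0,\ \|a\|\le L\}$ for fixed $k\ge\kappa$ and $L\in\mathbb N$. Fix $b\in\sG_2$, let $b^{[j]}$ be $b$ with its $k$th coordinate divided by $j\in\mathbb N$, and put
\begin{align*}
M_j\equiv\sqrt j\,\max_{a\in\mathcal K}\G(a,b^{[j]}).
\end{align*}
Since $a_k=0$ on $\mathcal K$, a comparison of covariances shows that all $M_j$ have the same law. Moreover $M_1$ is the sum of the non-degenerate normal variable $\G(0,b)$ and the finite variable $\max_{a\in\mathcal K}\{\G(a,b)-\G(0,b)\}$, which is independent of it. Hence
\begin{align*}
\Prob(M_j<-1\text{ infinitely often})\ge\Prob(M_1<-1)>0.
\end{align*}
The restrictions of $\W$ to the slabs $\{b_k/(i+1)<y_k\le b_k/i\}$ are independent, and $M_j$ is determined by those with $i\ge j$. By Kolmogorov's zero-one law, the probability on the left is one.

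For $a\in\mathcal K$ we have $\nu(a,b^{[j]})\le C/j$ with $C=C(L,b)$, and $P\le P(b)$ on $[-a,b^{[j]}]$. So $M_j<-1$ implies $\V(a,b^{[j]})\le P(b)-\sqrt j/C$ for all $a\in\mathcal K$.
\end{proof}

\begin{lemma}\label{lem:unique}
Almost surely, $\Phi$ has at most one maximizer in $\sG_1$.
\end{lemma}

\begin{proof}
Two distinct points of $\sG_1$ are separated in some coordinate $k\ge\kappa$ by a rational $q>0$. So fix $k$ and $q$, and say that a function on $\sG_1$ is \emph{tied} if it has maximizers both in $\{a_k\le q\}$ and in $\{a_k>q\}$. We must show that $\Phi$ is almost surely not tied. Let
\begin{gather*}
S\equiv\{y:-q-1\le y_k<-q,\ |y_\ell|\le1\text{ for }\ell\ne k\},\\
\zeta\equiv\frac{\W(S)}{\nu(S)},\qquad w(a,b)\equiv\frac{\nu(S\cap[-a,b])}{\nu(a,b)}.
\end{gather*}
On $\sG_1\times\overline\sG_2$ the function $w$ is continuous and bounded. It is zero when $a_k\le q$ and positive when $a_k>q$. The Gaussian process $\V^\circ\equiv\V-\zeta w$ is uncorrelated with $\zeta$, and hence independent of it.

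Condition on $\V^\circ$, and for $z\in\R$ put
\begin{align*}
\Phi_z(a)\equiv\min_{b\in\overline\sG_2}\big\{\V^\circ(a,b)+z\,w(a,b)\big\},\qquad a\in\sG_1,
\end{align*}
so that $\Phi=\Phi_\zeta$. As in (\ref{eqn:attained}), the minimum is attained. Therefore $\Phi_z(a)$ is strictly increasing in $z$ if $a_k>q$, and it is constant in $z$ if $a_k\le q$.

Suppose $\Phi_z$ and $\Phi_{z'}$ are both tied, with $z<z'$. Take a maximizer $a$ of $\Phi_z$ with $a_k>q$ and a maximizer $a'$ of $\Phi_{z'}$ with $a_k'\le q$. Then
\begin{align*}
\Phi_{z'}(a)>\Phi_z(a)\ge\Phi_z(a')=\Phi_{z'}(a')\ge\Phi_{z'}(a),
\end{align*}
which is impossible. So $\Phi_z$ is tied for at most one $z$, and the normal variable $\zeta$ takes that value with probability zero.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix an outcome for which (\ref{eqn:as}), Lemmas \ref{lem:boundary} and \ref{lem:unique}, and their mirror images hold. By Lemma \ref{lem:one_vertex}(1) and its mirror image, the estimators are well defined for large $n$, and all block averages used below are over non-empty sets. Write $\hat u=x_0-r_n\hat a_n$, $\hat v=x_0+r_n\hat b_n$ and $D_n^\mp\equiv\omega_n^{-1}\hat f_n^\mp(x_0)$.

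First fix the outer vertex $a\in\sG_1$, and let $b_n$ minimize $U_n(a,\cdot)$ over $B_n$. Then $D_n^-\ge U_n(a,b_n)$ for large $n$. By the mirror image of Lemma \ref{lem:one_vertex}(2), every subsequential limit of $U_n(a,b_n)$ is either $+\infty$ or $\V(a,b)$ for some $b\in\overline\sG_2$. By (\ref{eqn:attained}), it is at least $\Phi(a)$. Taking the supremum over $a$ gives
\begin{align}\label{ineq:lower}
\liminf_nD_n^-\ge\D^->-\infty.
\end{align}

Next fix the inner vertex: for each $b\in\sG_2$ and large $n$, $D_n^-\le U_n(\hat a_n,b)$. Apply Lemma \ref{lem:one_vertex}(2) to an arbitrary subsequence of $(\hat a_n)$. Alternative (b) contradicts (\ref{ineq:lower}). So along a further subsequence $\hat a_n\to a\in\overline\sG_1$, and along it
\begin{align*}
-\infty<\D^-\le\liminf_nD_n^-\le\limsup_nD_n^-\le\inf_{b\in\sG_2}\V(a,b)=\Phi(a)<\infty.
\end{align*}
By Lemma \ref{lem:boundary}, $a\in\sG_1$. Hence $\Phi(a)\le\D^-$, so $a$ maximizes $\Phi$ and $D_n^-\to\D^-$ along this subsequence. By Lemma \ref{lem:unique}, $a$ is the only maximizer; call it $g_1^\ast$. As the initial subsequence was arbitrary, $(D_n^-,\hat a_n)\to(\D^-,g_1^\ast)$. The mirror argument gives $(D_n^+,\hat b_n)\to(\D^+,g_2^\ast)$. This proves (1).

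By (\ref{eqn:as}) and (N1),
\begin{align*}
\omega_n^2\,n_{\hat u,\hat v}=\mu_n(\hat a_n,\hat b_n)\to\nu(g_1^\ast,g_2^\ast)=\mathbb S^2.
\end{align*}
Thus (\ref{eqn:joint}) and (\ref{eqn:pivot}) hold almost surely for the representation, and so in law for the original data. This proves (2).

Finally, under the hypothesis of (3), $P(y)=\sum_{k=\kappa}^s(\alpha_k+1)y_k^{\alpha_k}$ whenever the frozen coordinates of $y$ vanish. Since each $\alpha_k$ is odd, averaging over $[-a,b]$ gives (\ref{eqn:explicit}), in which no derivative of $f_0$ appears.
\end{proof}

\end{document}
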